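\documentclass[11pt,letterpaper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A simple algorithm and a short analysis for online bin packing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider online bin packing, where items of sizes in $(0,1]$ must be placed
into bins of capacity $1$ as they arrive. Balogh, B\'ek\'esi, D\'osa, Epstein
and Levin proved that an asymptotic competitive ratio of $1.57828956$ can be
achieved. Their proof, and a recent refinement of it, solve knapsack problems by
computer for about four hundred scenarios. We give a self-contained proof that
can be checked by hand. Our algorithm BH (Batched Harmonic) keeps their positive
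and negative containers, but it packs items of sizes at most $\frac12$ by a
single rule, and its parameters form a table of eight rows. The analysis has
three scenarios, and each of them is settled by a few linear inequalities. The
resulting bound, $1.5782$, is also slightly better than the previous ones.
\end{abstract}

\section{Introduction}

An input for bin packing is a list of items with sizes in $(0,1]$, and a
solution distributes them among bins of capacity $1$. An online algorithm has to
place every item permanently before it sees the next one. We write $A(I)$ for
the number of bins that an algorithm $A$ uses on input $I$, and $OPT(I)$ for the
smallest possible number. The (asymptotic) competitive ratio of $A$ is
$\lim_{N\to\infty}\sup_{I:\,OPT(I)\ge N}A(I)/OPT(I)$. It is at most $R$ whenever
$A(I)\le R\cdot OPT(I)+C$ holds for all $I$ with a fixed constant $C$.

The ratio of First Fit is $1.7$ \cite{JDUGG}, and Yao \cite{Yao} reached
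$\frac53$. Later progress came from harmonic type algorithms, which divide the
items into classes by size. Lee and Lee \cite{LL} obtained a ratio of about
$1.636$ by packing a fixed fraction of the items slightly above $\frac13$ alone,
so that items above $\frac12$ can join them. Ramanan et al.\ \cite{RBLL} did the
same for many classes and obtained about $1.612$. Richey \cite{Richey} and
Seiden \cite{Seiden} allowed further combinations, such as two items above
$\frac13$ together with a smaller item, and Seiden proved a bound of $1.58889$.
In these algorithms the class of smallest items has bins of its own, and no
algorithm of Seiden's framework has a ratio below $\frac{19}{12}\approx1.5833$
\cite{RBLL,HvS}. Heydrich and van Stee \cite{HvS} passed this barrier and
obtained $1.5813$. They pack items above $\frac13$ by their exact sizes, and they
postpone the decision which of these items stay alone (see also \cite{BCKK}).

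The work closest to ours is that of Balogh, B\'ek\'esi, D\'osa, Epstein and Levin
\cite{AH}. Their algorithm AH (Advanced Harmonic) has a ratio of at most
$1.57828956$. It also uses exact sizes and postponed decisions, and much of its
analysis is spent on them. The proof is completed by a branch and bound
computation for each of about four hundred weight functions. Martin
\cite{Martin} recently adjusted the parameters of AH and obtained
$1.5782147\ldots$ by a computation of the same kind. We know of no earlier proof
of a bound below $1.58$ that avoids such a computation. The best known lower
bound is $1.54278$ \cite{LB}.

We prove that a simple online algorithm, BH, has a competitive ratio of at most
$1.5782$. This implies the upper bound for online bin packing that is the main
result of \cite{AH}. The proof uses no earlier result, and all of its arithmetic
appears below. As the theorem of \cite{AH} is phrased for a specific algorithm,
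we stress that the simplification comes from changing the algorithm. We make no
claim about AH with its original table of parameters. Remark~\ref{rem:AH}
explains why our bound also holds for the packing rules of AH when they are run
with our parameters.

The framework is taken from \cite{AH}. This includes positive and negative
containers, several container types for one class, negative containers for the
smallest items, narrow classes just above $\frac13$, and container weights $w$
and $1-w$ assigned according to a threshold read from the output. Weight
functions are a classical tool \cite{JDUGG}, and Heydrich and van Stee
\cite{HvS} also use a single weight function for each input. Opening reserved
spaces in whole batches resembles the profile packing of Angelopoulos, Kamali
and Shadkami \cite{AKS}.

What is new is the choice of the containers and of their proportions, which has
two features. First, some of the items of sizes up to $0.145$ are packed into
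containers of volume $0.435$. (With the parameters of \cite{AH}, a negative
container of items of sizes at most $\frac13$ never has volume above $\frac13$.)
This saves enough bins to make exact sizes and postponed decisions unnecessary.
Second, in the two delicate ranges $(0.145,\frac16]$ and $(\frac13,\frac12]$ the
proportions are given by linear formulas, so all classes of a range are analyzed
at once. As a result, the weights are essentially bounded by linear functions of
the sizes, and no knapsack problem has to be solved by search.

\section{Notation and definitions}

We identify an item with its size. An item is \emph{huge} if it exceeds
$\frac12$, \emph{large} if it lies in $(\frac13,\frac12]$, and \emph{small}
otherwise. Let $\eps=\frac1{6000}$. All decimal numbers below are exact.

The items that are not huge form the eight \emph{groups} of
Table~\ref{tab:par}, and the groups are divided into \emph{classes}. We always
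write a class as $(\ell,t]$.
\begin{itemize}
\item Group 1 is cut at $0.0915$, $0.1$ and $0.105$, and group 2 is cut at
$\frac18$ and $\frac17$.
\item Groups 3 and 8 are cut at all multiples of $\eps$. Since $0.145$,
$\frac16$, $\frac13$ and $\frac12$ are such multiples, all of their classes have
$t=\ell+\eps$.
\item Each of groups 4, 5, 6 and 7 is a single class.
\end{itemize}
For a class of large items we let
\begin{equation}\label{eq:beta}
\beta=\max\{0,\ 0.78-1.872\,\ell\}.
\end{equation}
Thus $0\le\beta\le0.156$, and $\beta>0$ only if $t\le\frac5{12}$. The
\emph{mass} $m(x)$ of an item $x$ is $x$ in groups 1 and 2, and it is $1$ in
groups 3 to 8.

A \emph{container} is a space reserved in a bin, either for items of one class
or for one huge item. The size of this space is its \emph{volume}. A container
is \emph{positive} if its volume exceeds $\frac12$, and \emph{negative}
otherwise. Every class has at most three container \emph{types} $(v,\rho)$,
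listed in Table~\ref{tab:par}. Here $v$ is the volume, and the \emph{rate}
$\rho\ge0$ is the number of such containers that we are willing to open per unit
of mass. Types of rate $0$ are omitted, so all negative volumes lie in
$[0.29,0.435]$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}
\hline
Group & Sizes & $m(x)$ & Positive type $(v,\rho)$ & Negative types $(v,\rho)$\\
\hline
1 & $(0,\frac19]$ & $x$ & $(1,\ 0.936)$ & $(0.29,\ 0.486)$,\ \ $(0.435,\ 0.156)$\\
2 & $(\frac19,0.145]$ & $x$ & $(1,\ 0.936)$ & $(0.29,\ 0.414)$,\ \ $(0.435,\ 0.228)$\\
3 & $(0.145,\frac16]$ & $1$ & $(1,\ 0.936\,\ell)$ & $(2t,\ 0.5-2.808\,\ell)$\\
4 & $(\frac16,\frac15]$ & $1$ & $(1,\ 0.185)$ & $(0.29,\ 0.075)$\\
5 & $(\frac15,\frac14]$ & $1$ & $(1,\ 0.2282)$ & $(0.29,\ 0.0872)$\\
6 & $(\frac14,0.29]$ & $1$ & $(1,\ 0.303)$ & $(0.29,\ 0.091)$\\
7 & $(0.29,\frac13]$ & $1$ & $(1,\ \frac13)$ & none\\
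8 & $(\frac13,\frac12]$ & $1$ & $(2t,\ \frac{1-\beta}2)$ & $(t,\ \beta)$\\
\hline
\end{tabular}
\caption{The container types of a class $(\ell,t]$.}\label{tab:par}
\end{table}

The main constants have a simple origin, which is not needed for the proof.
Suppose that we aim at the ratio $R=1.578$. An optimal bin with items just above
$\frac13$ and just below $\frac23$ requires $1+\frac{1+\beta}2\le R$, that is,
$\beta\le0.156$. Now let small items use $d$ positive containers per unit of
size. An optimal bin with items just above $\frac12$ and $\ell$, filled up with
small items, requires $1+\frac{1-\beta}2+d(\frac12-\ell)\le R$. Equality at
$\ell=\frac13$ with $\beta=0.156$ gives $d=0.936$, and equality for larger
$\ell$ gives (\ref{eq:beta}). In groups 1 and 2, the remaining $R-d$ containers
per unit of size are negative.

\section{Algorithm BH}

Fix a positive integer $K$ such that $K\rho$ is an integer for every rate
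$\rho$. A \emph{batch} of a class consists of $K\rho$ containers of volume $v$
for each type $(v,\rho)$ of the class. At any time, a class has at most one
\emph{open} batch. The algorithm has the following rules.

\medskip\noindent
{\bf A huge item $x$.} Create a container of volume $x$, and put $x$ into it.

\medskip\noindent
{\bf Any other item $x$.} Put $x$ into an arbitrary container that has room for
it in the open batch of its class. If there is no such container, first
\emph{close} the open batch of this class (if it exists), and open a new batch
by creating all of its containers.

\medskip\noindent
{\bf A new container.} Containers are placed into bins one at a time, as soon as
they are created. If some bin holds exactly one container, this container has
the opposite sign to the new one, and their volumes add up to at most $1$, then
place the new container into such a bin. Otherwise, place it into a new bin.

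\medskip
The packing is feasible, since the items of a container never exceed its volume
and the volumes in a bin never exceed $1$. We charge the algorithm for every bin
that holds a container, even if the bin has received no item.

\section{Analysis}

Fix an input $I$, and consider the output of BH. A container is
\emph{unmatched} if it is the only container of its bin.

\subsection{Properties of containers and batches}

\begin{lemma}\label{lem:match}
The volumes of an unmatched positive container and an unmatched negative
container add up to more than $1$.
\end{lemma}
\begin{proof}
When the later of the two was created, the earlier one was alone in its bin. If
their total volume were at most $1$, the later one would not have been placed
into a new bin.
\end{proof}

\begin{lemma}\label{lem:batch}
The items of every closed batch have total mass at least $K$.
\end{lemma}
\begin{proof}
A batch of a class $(\ell,t]$ is closed when an item of size at most $t$ fits
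into none of its containers. So each of its containers of volume $v$ holds a
total size above $v-t$, and hence at least $\lfloor v/t\rfloor$ items. The batch
therefore has at least $KS$ items, where $S=\sum\rho\lfloor v/t\rfloor$ and the
sum is over the types of the class.

In groups 3 to 8, mass counts items, and the respective values of $S$ are
\begin{gather*}
6\cdot0.936\,\ell+2(0.5-2.808\,\ell),\qquad 5\cdot0.185+0.075,\qquad
4\cdot0.2282+0.0872,\\
3\cdot0.303+0.091,\qquad 3\cdot\tfrac13,\qquad 2\cdot\tfrac{1-\beta}2+\beta .
\end{gather*}
All of them equal $1$. In groups 1 and 2, mass is size. For the class
$(0,0.0915]$, the total size in the batch is at least
\[
K\sum\rho\,(v-0.0915)=K\,(1.1448-1.578\cdot0.0915)>K .
\]
For the other six classes it is at least $KS\ell$, and the following table shows
that $S\ell\ge1$.
\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|c|}
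\hline
$(\ell,t]$ & $(0.0915,0.1]$ & $(0.1,0.105]$ & $(0.105,\frac19]$ &
$(\frac19,\frac18]$ & $(\frac18,\frac17]$ & $(\frac17,0.145]$\\
\hline
$\lfloor\frac1t\rfloor,\lfloor\frac{0.29}t\rfloor,\lfloor\frac{0.435}t\rfloor$ &
$10,2,4$ & $9,2,4$ & $9,2,3$ & $8,2,3$ & $7,2,3$ & $6,2,3$\\
$S$ & $10.956$ & $10.02$ & $9.864$ & $9$ & $8.064$ & $7.128$\\
\hline
\end{tabular}
\end{center}
This covers all classes.
\end{proof}

\subsection{The scenarios and their weight functions}

If the output has an unmatched negative container, let $s$ be the smallest
volume of such a container. There are three scenarios.
\begin{itemize}
\item \emph{Scenario 1:} no negative container is unmatched.
\item \emph{Scenario 2:} $0.29\le s\le0.32$.
\item \emph{Scenario 3:} $0.32<s\le0.435$.
\end{itemize}
A container of volume $v$ gets a \emph{required weight} $r(v)$. In scenario 1,
this is $1$ for positive containers and $0$ for negative containers. In
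scenarios 2 and 3, it is
\[
r(v)=\begin{cases}
0.211 & \text{if } v<s,\\
0.789 & \text{if } \frac12<v\le1-s,\\
1 & \text{otherwise.}
\end{cases}
\]
The \emph{weight} of a huge item $x$ is $W(x)=r(x)$. The weight of any other
item is
\[
W(x)=m(x)\sum\rho\cdot r(v),
\]
where the sum is over the types $(v,\rho)$ of its class. The weight of a set of
items is the sum of their weights.

\begin{lemma}\label{lem:cost}
There is a constant $C$, independent of the input, such that $BH(I)\le W(I)+C$.
\end{lemma}
\begin{proof}
We claim that the containers of every bin have total required weight at least
$1$. In scenario 1, every bin has a positive container. In scenarios 2 and 3, a
bin with two containers gets at least $0.789+0.211=1$. An unmatched negative
container has volume at least $s$, and an unmatched positive container has
volume above $1-s$ by Lemma~\ref{lem:match}. Both have required weight $1$, and
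the claim follows.

It remains to bound the total required weight of all containers. The container
of a huge item has the same weight as the item. The containers of a closed batch
have total required weight $K\sum\rho\cdot r(v)$, which by Lemma~\ref{lem:batch}
is at most the weight of the items in this batch. All other containers belong to
open batches, one batch per class at most. Their number is bounded by a constant
$C$, and each has required weight at most $1$.
\end{proof}

In scenarios 2 and 3, we call an item of group 3 \emph{exposed} if its class
satisfies $2t\ge s$. Both container types of such a class have required weight
$1$, so an exposed item has weight $0.5-1.872\,\ell$.

\begin{lemma}\label{lem:small}
In scenarios 2 and 3, the following hold for a small item $x$.
\begin{enumerate}
\item[(a)] $W(x)\le1.578\,x$.
\item[(b)] Suppose that $s>0.29$ and $x$ is not exposed. Then $W(x)\le1.195\,x$
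in group 1, $W(x)\le0.3223<1.29\,x$ in group 6, and $W(x)\le1.266\,x$ in all
other groups.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), bound every required weight by $1$. For (b), use the value $0.211$ for
the containers of volume $0.29$ and for the negative containers of group 3, and
the value $1$ for all others. The resulting upper bounds on $W(x)$, rounded up,
are as follows.
\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
Group & 1 & 2 & 3 & 4 & 5 & 6 & 7\\
\hline
$x$ exceeds & $0$ & $\frac19$ & $\ell\ge0.145$ & $\frac16$ & $\frac15$ &
$\frac14$ & $0.29$\\
\hline
(a) & $1.578\,x$ & $1.578\,x$ & $0.5-1.872\,\ell$ & $0.26$ & $0.3154$ & $0.394$ &
$\frac13$\\
(b) & $1.195\,x$ & $1.252\,x$ & $0.1055+0.344\,\ell$ & $0.201$ & $0.247$ &
$0.3223$ & $\frac13$\\
\hline
\end{tabular}
\end{center}
For groups 3 to 7, divide the entry by the stated lower bound on $x$. In group 3
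the quotient is largest for $\ell=0.145$.
\end{proof}

\subsection{The weight of a bin of an optimal solution}

In this section, $B$ is an arbitrary set of items of total size at most $1$.

\begin{lemma}\label{lem:one}
In scenario 1, $W(B)\le1.578$.
\end{lemma}
\begin{proof}
An item $x$ that is not huge has weight $m(x)\rho$, where $\rho$ is the rate of
its positive type. Call $W(x)-0.936\,x$ its \emph{excess}. The excess is at most
$0$ for $x\le\frac16$. In groups 4, 5, 6 and 7 it is at most $0.029$, $0.041$,
$0.069$ and $0.062$, respectively. For a large item it is at most $0.11$, since
$\frac{1-\beta}2\le0.11+0.936\,\ell$ by (\ref{eq:beta}).

Suppose that $B$ has no huge item. It has at most five items above $\frac16$, so
$W(B)\le0.936+5\cdot0.11<1.5$. If $B$ has a huge item, then its other items have
total size below $\frac12$. If one of them is large, none of the rest exceeds
$\frac16$. If none is large, at most two of them exceed $\frac16$, and at most
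one exceeds $\frac14$. In both cases their total excess is at most
$0.11=0.069+0.041$. Thus $W(B)\le1+\frac{0.936}2+0.11=1.578$.
\end{proof}

\begin{lemma}\label{lem:two}
In scenario 2, $W(B)\le1.578$.
\end{lemma}
\begin{proof}
Let $D=\min\{1.578,\ \frac{0.734}s-0.936\}$. As $s\le0.32$, we have $D>1.35$. We
will show that
\begin{equation}\label{eq:lin}
W(x)\le Dx\quad\text{for }x\le\tfrac13,\qquad\qquad
W(x)\le0.789+D\,(x-\tfrac12)\quad\text{for }x>\tfrac13 .
\end{equation}
The second bound equals $Dx+(0.789-\frac D2)$, where the last term is
nonnegative, and it applies to at most two items of $B$. So (\ref{eq:lin}) gives
$W(B)\le D+2(0.789-\frac D2)=1.578$.

\smallskip\noindent
\emph{Small items.} If $D=1.578$, use Lemma~\ref{lem:small}(a). Otherwise
$D=\frac{0.734}s-0.936$ and $s>0.29$, and Lemma~\ref{lem:small}(b) covers all
items that are not exposed. An exposed item has
$\ell\ge\frac s2-\eps\ge0.499\,s$ and $\ell\ge0.145$. Therefore
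\[
Dx\ge D\ell\ge0.734\cdot0.499-0.936\,\ell\ge0.5-1.872\,\ell=W(x).
\]

\noindent
\emph{Large items.} If $2t\le1-s$, then
\[
W(x)\le0.789\cdot\tfrac{1-\beta}2+\beta<0.49<0.789-\tfrac{1.578}6
\le0.789+D\,(x-\tfrac12).
\]
Now let $2t>1-s$. In this scenario, $s$ is either $0.29$ or a negative volume of
group 3, so $\frac{1-s}2$ is a multiple of $\eps$. It follows that
$\ell\ge\frac{1-s}2$, and (\ref{eq:beta}) gives $\beta\le0.936\,s-0.156$. Using
$Ds\le0.734-0.936\,s$, we get
\[
W(x)\le\tfrac{1+\beta}2\le0.422+0.468\,s\le0.789-\tfrac{Ds}2
\le0.789+D\,(x-\tfrac12).
\]

\noindent
\emph{Huge items.} If $x\le1-s$, then $W(x)=0.789$ and (\ref{eq:lin}) holds.
Otherwise $x>0.68$, and the bound in (\ref{eq:lin}) exceeds
$0.789+1.35\cdot0.18>1=W(x)$.
\end{proof}

\begin{lemma}\label{lem:three}
In scenario 3, $W(B)\le1.578+1.195\,\eps$.
\end{lemma}
\begin{proof}
An exposed item has $t>0.16$. As $0.16$ is a multiple of $\eps$, it has
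$\ell\ge0.16$, and its weight is $0.5-1.872\,\ell\le1.253\,\ell$. Hence the
bounds of Lemma~\ref{lem:small}(b) hold for all small items. In particular,
every small item $x$ has $W(x)\le1.29\,x$. A large item has weight at most
$\frac{1+\beta}2\le0.578$.

\medskip\noindent
{\bf Assume that $B$ has no item above $1-s$.} Then a huge item of $B$ has
weight $0.789$. If at most one item of $B$ exceeds $\frac13$, we have
\[
W(B)\le\max\{1.29,\ \ 0.578+1.29\cdot\tfrac23,\ \ 0.789+1.29\cdot\tfrac12\}<1.5 .
\]
If $B$ has a huge item and a large item, the rest has total size below
$\frac16$, so it contains no item of group 6. Thus
$W(B)\le0.789+0.578+\frac{1.266}6=1.578$.

If $B$ has two large items, the rest has total size below $\frac13$. If it
contains no item of group 6, its weight is at most $\frac{1.266}3=0.422$. If it
contains such an item, then its other items have total size below $\frac1{12}$
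and belong to group 1, so its weight is at most
$0.3223+\frac{1.195}{12}<0.422$. Thus $W(B)\le2\cdot0.578+0.422=1.578$.

\medskip\noindent
{\bf Assume that $B$ has an item above $1-s$.} This item is huge and has weight
$1$. The other items have total size below $s\le0.435$. If all of them are
small, then $W(B)\le1+1.29\cdot0.435<1.57$. Otherwise, exactly one of them is a
large item $x$, of some class $(\ell,t]$. Let $\delta=\ell-\frac13\ge0$. The
small items of $B$ have total size below $s-\ell<0.102-\delta<\frac19$, so they
belong to group 1.

If $t\ge s$, then $s-\ell\le\eps$, and $W(B)\le1+0.578+1.195\,\eps$. If $t<s$,
then a container of volume $t$ has required weight $0.211$. By (\ref{eq:beta})
we have $\beta\ge0.156-1.872\,\delta$, and so
\[
W(x)\le\tfrac{1-\beta}2+0.211\,\beta=0.5-0.289\,\beta\le0.455+0.55\,\delta .
\]
Therefore $W(B)\le1+0.455+0.55\,\delta+1.195\,(0.102-\delta)<1.577$.
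\end{proof}

\begin{theorem}\label{thm:main}
The competitive ratio of BH is at most $1.5782$. In particular, online bin
packing has a deterministic algorithm whose asymptotic competitive ratio is at
most $1.57828956$.
\end{theorem}
\begin{proof}
Take the weight function defined by the output of BH on $I$. By
Lemmas~\ref{lem:one}, \ref{lem:two} and \ref{lem:three}, every bin of an optimal
solution has weight at most $1.578+\frac{1.195}{6000}<1.5782$. By
Lemma~\ref{lem:cost}, $BH(I)\le W(I)+C\le1.5782\cdot OPT(I)+C$.
\end{proof}

\appendix
\section{A short discussion of the bound and of AH}

\begin{remark}\upshape
The analysis of BH is almost tight. Let $0<\eta<\eps$, and consider $n$ items of
size $\frac13+\eta$ and $n$ items of size $\frac23-\eta$. The optimal cost is
$n$. No two containers share a bin, so BH uses at least $1.578\,n$ bins. The
additive constant $C$ is very large, and we made no attempt to reduce it.
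\end{remark}

\begin{remark}\label{rem:AH}\upshape
Apart from the form of its bins, the analysis uses only two properties of the
output. One is Lemma~\ref{lem:match}. The other is that a class of total mass
$M$ has at most $\rho M+O(1)$ containers of each type $(v,\rho)$.

Suppose that the rules of AH are run with our classes. A type $(v,\rho)$ becomes
a container for $\lfloor v/t\rfloor$ items (or for total size $v$, in the class
of smallest items), and the proportions are our rates, normalized to add up to
$1$. The volume that AH assigns to such a container is at most $v$ and has the
same sign, so the first property follows from Lemma~3 of \cite{AH}. The second
follows from the container counts in Section~5 of \cite{AH} and the calculation
in Lemma~\ref{lem:batch}. Hence AH with these parameters also has a competitive
ratio of at most $1.5782$. This remark relies on \cite{AH}, while
Theorem~\ref{thm:main} does not.
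\end{remark}

\end{document}
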